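\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{step}{Step}
\newcommand{\MSE}{\textsc{MSE}}
\newcommand{\MRSS}{\textsc{MRSS}}
\newcommand{\decprob}[3]{\par\medskip\noindent\textsc{#1}\par\nopagebreak
\noindent\hangindent=\parindent\textit{Input:} #2\par
\noindent\hangindent=\parindent\textit{Question:} #3\par\medskip}

\title{Short Proofs for the Parameterized Complexity\\ of the Minimum Shared Edges Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Minimum Shared Edges} (\MSE) asks for $p$ paths between two given vertices of an undirected graph such that at most $k$ edges are used more than once. Fluschnik, Kratsch, Niedermeier, and Sorge proved that \MSE{} is fixed-parameter tractable with respect to~$p$, and W[1]-hard with respect to treewidth plus~$k$. We give short, self-contained proofs of both theorems. The algorithm needs neither treewidth reduction nor tree decompositions: it reverses paths, computes strongly connected components, and sorts the vertices. It runs in $2^{2^{O(p\log p)}}\cdot(n+m)$ time, compared with the original $2^{2^{O(p^2)}}\cdot(n+m)$. The hardness proof uses one gadget and one counting inequality.

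\medskip\noindent
\textbf{Key words:} Fixed-parameter tractability; W-hardness; path reversal; cutwidth; network flows.
\end{abstract}

\section{Introduction}

This paper is about the following problem.

\decprob{Minimum Shared Edges (MSE)}
{An undirected graph $G=(V,E)$, distinct vertices $s$ and $t$, and integers $p\ge1$ and $k\ge0$.}
{Does $G$ have a $p$-routing with at most $k$ shared edges?}

\noindent
A \emph{$p$-routing} consists of $p$ paths from $s$ to $t$, called \emph{routes}. As in the proofs of~\cite{FKNS}, the routes need not be distinct. An edge is \emph{shared} if two or more routes use it. The problem models the routing of several convoys when every street used by more than one of them must be guarded~\cite{OSZ}.

Fluschnik, Kratsch, Niedermeier, and Sorge~\cite{FKNS} obtained two main results: \MSE{} is fixed-parameter tractable (FPT) with respect to~$p$, and it is W[1]-hard with respect to $k$ plus the treewidth of~$G$. We reprove both by elementary means.

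\subparagraph*{Related Work.}
The directed problem is due to Omran et al.~\cite{OSZ}, and Assadi et al.~\cite{Assadi} solved it in polynomial time for each fixed~$p$. Dynamic programs for undirected graphs of bounded treewidth appear in~\cite{Aoki,Ye}.

The FPT algorithm of~\cite{FKNS} subdivides the edges, applies the treewidth reduction theorem of Marx, O'Sullivan, and Razgon~\cite{MOR}, and undoes the subdivision. It then runs a dynamic program whose states are $p$-tuples of partitions of a bag. Gr\"uttemeier et al.~\cite{GKMS} studied \textsc{Min $(s,t)$-Cut Prevention}, which is \MSE{} in the language of cuts (see Lemma~\ref{lem:flow}). Their FPT algorithm, which also handles weights, contracts irrelevant edges and again rests on treewidth reduction. They also proved W[1]-hardness for pathwidth plus feedback vertex set number, without $k$ in the parameter. Treewidth reduction itself is proved using torsos, brambles, and an induction over auxiliary graphs. Its recent edge version~\cite{GSS} follows the framework of~\cite{MOR}.

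A preprint of Sheng and Gutin~\cite{SG} states a simple branching algorithm with running time $p^p\cdot n^{O(1)}$. Its analysis relies on the claim (Lemma~4 there) that adding copies of an edge of the minimum important cut increases the minimum cut size. This fails on a path with two edges. In fact, for $p=3$ and a row of $r$ four-cycles glued at opposite corners, the algorithm generates all $2^r$ minimal solutions. So that argument does not give fixed-parameter tractability.

\subparagraph*{Our Contributions.}
On graphs of small cutwidth, \MSE{} is solved by a single recurrence (Section~\ref{sec:dp}). Our main contribution is a direct reduction to this case (Section~\ref{sec:fpt}). Three short lemmas replace both the treewidth reduction theorem and the work of applying it. Beyond them, we need only basic facts on integral flows~\cite{FF} and the linear-time computation of strongly connected components~\cite{Tarjan}. The running time stays linear in the size of the graph, and its dependence on~$p$ improves.

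The reduction builds on known ideas. Picard and Queyranne~\cite{PQ} described minimum cuts by the strongly connected components of a residual graph. Guessing how an unknown cut meets the pieces between consecutive minimum cuts is central to treewidth reduction~\cite{MOR} and to flow augmentation~\cite{KKPW}. Reversing paths to use up the arcs leaving an unknown set is the basis of local cut algorithms~\cite{CHILP,FNSYY}. The simplification here is that it suffices to guess two vertices per piece, to treat all pieces at once inside the original graph, and to combine the outcomes by lexicographic sorting.

In Section~\ref{sec:hard} we prove the hardness result without the Sidon sets, the selection and validation gadgets, and the multi-scale budget of~\cite{FKNS}. We pass through a vector problem of Ganian et al.~\cite{GOR}, whose hardness we also prove. Our gadget adapts the well-known simulation of an arc by three undirected edges (see~\cite[Appendix~B.4]{LS}). As in~\cite{FKNS,GKMS}, long paths serve as edges that cannot be shared.

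\section{Preliminaries}

\subparagraph*{Graphs and Layerings.}
Let $[r]=\{1,\dots,r\}$. Graphs may have parallel edges, and $n$ and $m$ denote the numbers of vertices and edges. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in~$X$, and let $d(X)=|\delta(X)|$.

A \emph{layering} is an ordered partition $(C_1,\dots,C_r)$ of $V$ into nonempty \emph{layers}. Its \emph{prefixes} are the sets $C_1\cup\dots\cup C_i$ with $0\le i\le r$, and its \emph{width} is the maximum of $d(Y)$ over all prefixes~$Y$. A vertex ordering is a layering into singletons, and the least width of a vertex ordering is the \emph{cutwidth}.

\subparagraph*{Flows and Cuts.}
Fix a reference orientation of the edges. A \emph{$p$-flow} is a map $f\colon E\to\mathbb Z$ whose net outflow is $p$ at~$s$, is $-p$ at~$t$, and is $0$ elsewhere. Negative values stand for flow against the orientation. A \emph{small cut} is a set $X\subseteq V$ with $s\in X$, $t\notin X$, and $d(X)<p$. It is a \emph{bottleneck} if $G[X]$ and $G[V\setminus X]$ are both connected. A set $F\subseteq E$ is a \emph{solution} if some $p$-routing shares no edge outside~$F$. The following reformulations are known~\cite{FKNS,HLMZ}.

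\begin{lemma}\label{lem:flow}
For $F\subseteq E$, the following are equivalent:
\begin{itemize}
\item[(i)] $F$ is a solution;
\item[(ii)] $F$ meets $\delta(X)$ for every small cut $X$;
\item[(iii)] some $p$-flow $f$ satisfies $|f(e)|\le1$ for all $e\notin F$.
\end{itemize}
In (iii) one may also require $|f(e)|\le p$ for all~$e$. If $G$ is connected, then it suffices to check (ii) for bottlenecks.
\end{lemma}

\begin{proof}
Every route crosses every small cut, so (i) implies (ii) by the pigeonhole principle. Given (ii), assign capacity $p$ to the edges of $F$ and capacity $1$ to the others. Every $s$-$t$ cut then has capacity at least~$p$, and the integral max-flow min-cut theorem gives (iii) with $|f|\le p$. Given (iii), decompose $f$ into $p$ paths from $s$ to $t$ and some cycles, which together use each edge~$e$ exactly $|f(e)|$ times. The paths witness~(i).

For every small cut $X$, the set $\delta(X)$ contains an inclusion-minimal edge set separating $s$ from~$t$. If $G$ is connected, then deleting this edge set leaves exactly two components, so it equals $\delta(X')$ for a bottleneck~$X'$.
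\end{proof}

In Sections~\ref{sec:dp} and~\ref{sec:fpt} we assume that $p\ge2$ and that $G$ is connected. This loses nothing: the case $p=1$ is a reachability test, and all routes lie in the component of~$s$.

\section{An Algorithm for Small Cutwidth and Few Routes}\label{sec:dp}

We begin with the case in which a good vertex ordering is at hand.

\begin{theorem}\label{thm:dp}
Given a vertex ordering of width at most $w$, the minimum size of a solution can be computed in $(2p+1)^{O(w)}\cdot n$ time.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_n$ be the ordering, orient each edge towards its later end, and let $E_i=\delta(\{v_1,\dots,v_i\})$. The edges leaving $v_i$ form $E_i\setminus E_{i-1}$, and those entering $v_i$ form $E_{i-1}\setminus E_i$. A \emph{state at~$i$} is a map $E_i\to\{-p,\dots,p\}$. A state $\sigma$ at $i-1$ and a state $\tau$ at $i$ are \emph{compatible} if they agree on $E_{i-1}\cap E_i$ and together give $v_i$ the net outflow required of a $p$-flow. Set $T[0,\emptyset]=0$ and
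\[
T[i,\tau]=\bigl|\{e\in E_i\setminus E_{i-1} : |\tau(e)|\ge2\}\bigr|
+\min_{\sigma\text{ compatible with }\tau}T[i-1,\sigma],
\]
where an empty minimum is $\infty$.

Each edge lies in $E_i$ for a nonempty interval of indices~$i$. Hence the sequences of compatible states at $0,\dots,n$ are exactly the $p$-flows with $|f|\le p$, and each edge with $|f(e)|\ge2$ is counted once. By Lemma~\ref{lem:flow}, $T[n,\emptyset]$ is the minimum size of a solution. For each $i$ we examine at most $(2p+1)^{2w}$ pairs of states.
\end{proof}

\section{Fixed-Parameter Tractability for the Number of Routes}\label{sec:fpt}

We now turn to arbitrary graphs.

\begin{theorem}\label{thm:fpt}
\MSE{} can be solved in $2^{2^{O(p\log p)}}\cdot(n+m)$ time. In particular, it is FPT for the parameter~$p$.
\end{theorem}

We compute $p^{O(p)}$ layerings of width less than~$p$ such that any two vertices separated by a bottleneck are separated by one of the layerings. Vertices that are never separated can be merged, and sorting the merged vertices gives an ordering of small width.

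A directed path leaves and enters a vertex set alternately, which gives the following.

\begin{observation}\label{obs:rev}
Reversing a directed path from $a$ to $b$ changes the number of arcs leaving a vertex set $Y$ by $-1$ if $a\in Y$ and $b\notin Y$, by $+1$ if $a\notin Y$ and $b\in Y$, and by $0$ otherwise.
\end{observation}

A \emph{portal} of a layer $C$ is a vertex of $C$ that is $s$, is $t$, or has a neighbor outside~$C$. Since $G$ is connected, every layer has a portal.

A \emph{run} maintains a layering and a digraph $D$ on~$V$, possibly with parallel arcs. Initially, the only layer is $V$, and $D$ has two opposite arcs for each edge of~$G$. There are $p-1$ \emph{rounds}. In a round, we do the following for every layer $C$ present at its start.
\begin{itemize}
\item[(a)] Choose portals $a$ and $b$ of $C$, possibly equal, and reverse a directed path from $a$ to $b$ in $D[C]$.
\item[(b)] Replace $C$, at its place in the layering, by the strongly connected components of $D[C]$. Order them so that every arc between two of them points from the later to the earlier one.
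\end{itemize}
Between rounds, every layer induces a strongly connected subgraph of~$D$, so the path in~(a) exists. Arcs between different layers are never reversed again, so no arc leaves a prefix.

\begin{lemma}\label{lem:width}
After $j\le p-1$ rounds, the layering has width at most~$j$, and each layer has at most $2p$ portals.
\end{lemma}

\begin{proof}
Let $Y$ be a prefix after $j$ rounds. Initially $d(Y)$ arcs left $Y$, and now none does. Layers are only ever subdivided in place, so at the start of each of the $j$ rounds at most one layer met both $Y$ and $V\setminus Y$. By Observation~\ref{obs:rev}, each round changed the number of arcs leaving $Y$ by at most one. Thus $d(Y)\le j$.

A layer $C$ is the difference of two prefixes. Hence $d(C)\le2j$, and $C$ has at most $2j+2\le2p$ portals.
\end{proof}

We can therefore steer a run by a short \emph{code}, a sequence of pairs $(\alpha_j,\beta_j)\in[2p]^2$ for $j\in[p-1]$. In round~$j$ we list the portals of each layer in input order, and choose the $\alpha_j$-th as $a$ and the $\beta_j$-th as~$b$. An index that is too large selects the last portal. The same pair is used for all layers. The paths and the orders of components are chosen by a fixed deterministic rule, so the first $j$ rounds depend only on the first $j$ pairs.

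\begin{step}\label{step:runs}
Perform a run for each of the $N=(2p)^{2(p-1)}$ codes. Give each vertex $v$ the label $\ell(v)=(\ell_1(v),\dots,\ell_N(v))$, where $\ell_i(v)$ is the index of the layer containing $v$ at the end of the $i$-th run.
\end{step}

\begin{lemma}\label{lem:sep}
If $X$ is a bottleneck, $u\in X$, and $v\notin X$, then $\ell(u)\ne\ell(v)$.
\end{lemma}

\begin{proof}
We choose, one round at a time, a code whose run puts $u$ and $v$ into different layers. Once separated, they stay separated.

Suppose that a round starts with $u$ and $v$ in the same layer~$C$. There is a path from $u$ to $s$ in $G[X]$. It either stays in $C$ and ends at the portal~$s$, or it leaves $C$ at a portal. So $C$ has a portal $a\in X$. In the same way, a path from $v$ to $t$ in $G[V\setminus X]$ gives a portal $b\notin X$. Let the next pair of the code select $a$ and~$b$ in~$C$.

By Observation~\ref{obs:rev}, applied to $D[C]$, the reversal lowers the number of arcs from $C\cap X$ to $C\setminus X$ by one. Replacing $C$ by a subset cannot raise this number, and its initial value is $d(X)\le p-1$. So if $u$ and $v$ were still in a common layer $C$ after $p-1$ rounds, then no arc would lead from $C\cap X$ to $C\setminus X$. This is impossible, since $D[C]$ is strongly connected.
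\end{proof}

\begin{step}\label{step:merge}
Merge all vertices with equal labels, deleting loops and keeping parallel edges. Call the resulting graph~$G^*$, and order its vertices lexicographically by label.
\end{step}

\begin{lemma}\label{lem:lex}
This ordering of $G^*$ has width at most $2pN$.
\end{lemma}

\begin{proof}
Fix a label $z$, and consider an edge $\{u,v\}$ with $\ell(u)\le z<\ell(v)$ in lexicographic order. Let $i$ be the first coordinate in which $\ell(u)$ and $\ell(v)$ differ. Then $z$ agrees with both before coordinate~$i$, so $\ell_i(u)\le z_i\le\ell_i(v)$, and at least one of these inequalities is strict. Hence the edge lies in $\delta(Y)$, where $Y$ consists of the first $z_i-1$ or the first $z_i$ layers of the $i$-th run. For fixed $z$, there are at most $2N$ such prefixes~$Y$, and each has $d(Y)<p$ by Lemma~\ref{lem:width}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
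Carry out Steps~\ref{step:runs} and~\ref{step:merge}. If $s$ and $t$ are merged, then $G$ has no bottleneck by Lemma~\ref{lem:sep}, so the empty set is a solution by Lemma~\ref{lem:flow}. Otherwise, apply Theorem~\ref{thm:dp} to~$G^*$.

\emph{Correctness.}
Every small cut of $G^*$ expands to a small cut of $G$ with the same crossing edges. By Lemma~\ref{lem:flow}, if $F$ is a solution for~$G$, then $F\cap E(G^*)$ is a solution for~$G^*$. Conversely, by Lemma~\ref{lem:sep}, every bottleneck of $G$ becomes a small cut of $G^*$ with the same crossing edges. By Lemma~\ref{lem:flow} again, every solution for $G^*$ is a solution for~$G$. So the two graphs have the same optimum.

\emph{Running time.}
The layers are disjoint, so a round takes $O(n+m)$ time, and Step~\ref{step:runs} takes $O(pN(n+m))$ time. With radix sort, the same bound holds for Step~\ref{step:merge}. By Lemma~\ref{lem:lex}, the dynamic program takes $(2p+1)^{O(pN)}\cdot n$ time. Since $N=2^{O(p\log p)}$, the theorem follows.
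\end{proof}

\section{W[1]-Hardness for Treewidth and the Number of Shared Edges}\label{sec:hard}

It remains to prove the lower bound.

\begin{theorem}\label{thm:hard}
On simple graphs, \MSE{} is W[1]-hard for the parameter $k+\operatorname{tw}(G)$, where $\operatorname{tw}$ denotes treewidth.
\end{theorem}

We use an intermediate problem from~\cite{GOR}.

\decprob{Multidimensional Relaxed Subset Sum (MRSS)}
{A set $I$ of items, a set $Q$ of coordinates, nonnegative integers $a_{x,c}$ and $b_c$ for $x\in I$ and $c\in Q$, and an integer $k\ge1$, with all numbers in unary.}
{Is there a set $J\subseteq I$ with $|J|\le k$ such that $a_c(J):=\sum_{x\in J}a_{x,c}\ge b_c$ for all $c\in Q$?}

\begin{lemma}[\cite{GOR}]\label{lem:mrss}
\MRSS{} is W[1]-hard for the parameter $k+|Q|$.
\end{lemma}

\begin{proof}
\textsc{Multicolored Clique} asks for a clique of size $h\ge2$ in a graph whose vertex set $[n]$ is partitioned into independent sets $V_1,\dots,V_h$. It is W[1]-hard for the parameter~$h$~\cite{FHRV}. Let $E_{ij}=E_{ji}$ be the set of edges between $V_i$ and~$V_j$, and for $e\in E_{ij}$ let $e_i\in[n]$ be its end in~$V_i$.

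\emph{Construction.}
The items are the edges, and $k=\binom h2$. The coordinates are the triples $(i,j,l)\in[h]^3$ with $i\notin\{j,l\}$, where $j=l$ is allowed. Each has target $b_c=n$. To coordinate $(i,j,l)$, each $e\in E_{ij}$ contributes $e_i$, each $e\in E_{il}$ contributes $n-e_i$, and all other edges contribute~$0$. For $j=l$ the two contributions are added, giving~$n$.

\emph{Correctness.}
The $k$ edges of a clique of size $h$ sum to exactly $n$ in every coordinate. Conversely, suppose that a set $J$ of at most $k$ edges reaches all targets. The coordinates $(i,j,j)$ force $J$ to meet every~$E_{ij}$, so $J$ has exactly one edge $e^{ij}$ in each of these $k$ sets. Coordinate $(i,j,l)$ now says $e^{ij}_i\ge e^{il}_i$, and coordinate $(i,l,j)$ gives the reverse inequality. Thus all edges of $J$ with an end in $V_i$ have the same end there, and these $h$ ends form a clique.
\end{proof}

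The idea of the gadget is that an item $x$ takes $a_{x,c}$ routes away from each coordinate~$c$, unless its edge to $s$ is shared. In that case it can deliver the same number of routes instead.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from \MRSS{}, keeping the value of~$k$. Write $A_x=\sum_{c\in Q}a_{x,c}$. A \emph{chain} is a path of length $k+1$ with new inner vertices.

\emph{Construction.}
Take the vertices $s$ and~$t$, a vertex for each item, and a vertex for each coordinate. For all $x\in I$ and $c\in Q$, connect them as follows:
\begin{center}
\begin{tabular}{ccccc}
$s$ and $x$ & $x$ and $t$ & $x$ and $c$ & $s$ and $c$ & $c$ and $t$\\ \hline
one edge & $1+A_x$ chains & $a_{x,c}$ chains & $a_c(I)$ chains & $2b_c$ chains
\end{tabular}
\end{center}
Let $p$ be the degree of~$t$. The resulting graph $G$ is simple and can be built in polynomial time.

\emph{Correctness.}
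``$\Rightarrow$'': Let $J$ solve the \MRSS{} instance. We define a $p$-flow. Send one unit towards $t$ along every chain at~$t$. For $x\notin J$, send one unit towards $x$ along $\{s,x\}$ and along every chain between $x$ and~$Q$. For $x\in J$, send $1+2A_x$ units from $s$ to~$x$, and one unit away from $x$ along every chain between $x$ and~$Q$. Flow is now conserved at all items. A coordinate $c$ still needs a net inflow of
\[
r_c=2b_c+a_c(I\setminus J)-a_c(J)=a_c(I)-2\bigl(a_c(J)-b_c\bigr).
\]
As $0\le a_c(J)-b_c\le a_c(I)$, we have $|r_c|\le a_c(I)$. So we can balance $c$ by sending one unit, in the appropriate direction, along each of $|r_c|$ chains between $s$ and~$c$. Only the edges $\{s,x\}$ with $x\in J$ can carry more than one unit. By Lemma~\ref{lem:flow}, they form a solution of size at most~$k$.

``$\Leftarrow$'': Take a $p$-routing with at most $k$ shared edges, direct its routes from $s$ to~$t$, and let $J$ be the set of items $x$ for which $\{s,x\}$ is shared. Then $|J|\le k$. A route that enters a chain uses all its $k+1$ edges, so each chain carries at most one route. By the choice of~$p$, each chain at $t$ carries exactly one.

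An item $x\notin J$ thus sends $1+A_x$ routes to~$t$. They can enter $x$ only along $\{s,x\}$ and the $A_x$ chains between $x$ and~$Q$, each of which carries at most one route. Hence every one of these chains carries a route towards~$x$.

It follows that at least $2b_c+a_c(I\setminus J)$ routes leave a coordinate~$c$, and that routes can enter $c$ only along the chains from $s$ and from~$J$. Therefore
\[
2b_c+a_c(I\setminus J)\le a_c(I)+a_c(J),
\]
which says that $b_c\le a_c(J)$. So $J$ solves the \MRSS{} instance.

\emph{Upper bound on the treewidth.}
Deleting $Q\cup\{s,t\}$ from $G$ leaves a forest of paths and subdivided stars. Hence $\operatorname{tw}(G)\le|Q|+3$, and the theorem follows from Lemma~\ref{lem:mrss}.
\end{proof}

\section{Conclusion}

Both main theorems of~\cite{FKNS} follow from elementary arguments about flows. Steps~\ref{step:runs} and~\ref{step:merge} do not refer to shared edges at all. In $p^{O(p)}\cdot(n+m)$ time, they turn a connected graph into one of cutwidth $p^{O(p)}$ while keeping every minimal $s$-$t$ edge cut of size less than~$p$. They may therefore shorten other applications of treewidth reduction to edge cuts.

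Our running time is still doubly exponential in~$p$. We leave open whether \MSE{} can be solved in $2^{p^{O(1)}}\cdot n^{O(1)}$ time.

\begin{thebibliography}{99}\small

\bibitem{Aoki}
Y.~Aoki, B.~V. Halld\'orsson, M.~M. Halld\'orsson, T.~Ito, C.~Konrad, and X.~Zhou.
The minimum vulnerability problem on graphs. In \emph{Proc.\ COCOA}, 2014.

\bibitem{Assadi}
S.~Assadi, E.~Emamjomeh-Zadeh, A.~Norouzi-Fard, S.~Yazdanbod, and H.~Zarrabi-Zadeh.
The minimum vulnerability problem. \emph{Algorithmica}, 70, 2014.

\bibitem{CHILP}
S.~Chechik, T.~D. Hansen, G.~F. Italiano, V.~Loitzenbauer, and N.~Parotsidis.
Faster algorithms for computing maximal 2-connected subgraphs in sparse directed graphs. In \emph{Proc.\ SODA}, 2017.

\bibitem{FHRV}
M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette.
On the parameterized complexity of multiple-interval graph problems. \emph{Theoretical Computer Science}, 410, 2009.

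\bibitem{FKNS}
T.~Fluschnik, S.~Kratsch, R.~Niedermeier, and M.~Sorge.
The parameterized complexity of the Minimum Shared Edges problem. \emph{Journal of Computer and System Sciences}, 106:23--48, 2019. arXiv:1602.01739.

\bibitem{FF}
L.~R. Ford and D.~R. Fulkerson. \emph{Flows in Networks}. Princeton University Press, 1962.

\bibitem{FNSYY}
S.~Forster, D.~Nanongkai, T.~Saranurak, L.~Yang, and S.~Yingchareonthawornchai.
Computing and testing small connectivity in near-linear time and queries via fast local cut algorithms. In \emph{Proc.\ SODA}, 2020. arXiv:1910.14344.

\bibitem{GSS}
E.~Galby, R.~Sharma, and B.~van der Steenhoven.
Tractability of hard digraph cut problems on Eulerian instances: Treewidth reduction and reducing CMSO to unbreakable Eulerian instances. arXiv:2610.16869, 2026.

\bibitem{GOR}
R.~Ganian, S.~Ordyniak, and M.~S. Ramanujan.
On structural parameterizations of the edge disjoint paths problem. arXiv:1711.02076, 2017.

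\bibitem{GKMS}
N.~Gr\"uttemeier, C.~Komusiewicz, N.~Morawietz, and F.~Sommer.
Preventing small $(s,t)$-cuts by protecting edges. In \emph{Proc.\ WG}, 2021. arXiv:2107.04482.

\bibitem{HLMZ}
F.~Hommelsheim, Z.~Liu, N.~Megow, and G.~Zhang.
Protecting the connectivity of a graph under non-uniform edge failures. arXiv:2501.04540, 2025.

\bibitem{KKPW}
E.~J. Kim, S.~Kratsch, M.~Pilipczuk, and M.~Wahlstr\"om.
Flow-augmentation II: Undirected graphs. \emph{ACM Transactions on Algorithms}, 20, 2024.

\bibitem{LS}
Y.~P. Liu and A.~Sidford.
Faster energy maximization for faster maximum flow. arXiv:1910.14276, 2019.

\bibitem{MOR}
D.~Marx, B.~O'Sullivan, and I.~Razgon.
Finding small separators in linear time via treewidth reduction. \emph{ACM Transactions on Algorithms}, 9, 2013. arXiv:1110.4765.

\bibitem{OSZ}
M.~T. Omran, J.-R. Sack, and H.~Zarrabi-Zadeh.
Finding paths with minimum shared edges. \emph{Journal of Combinatorial Optimization}, 26, 2013.

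\bibitem{PQ}
J.-C. Picard and M.~Queyranne.
On the structure of all minimum cuts in a network and applications. \emph{Mathematical Programming Study}, 13, 1980.

\bibitem{SG}
B.~Sheng and G.~Gutin.
Solving routing problems via important cuts. arXiv:2201.12790, 2022.

\bibitem{Tarjan}
R.~E. Tarjan.
Depth-first search and linear graph algorithms. \emph{SIAM Journal on Computing}, 1, 1972.

\bibitem{Ye}
Z.-Q. Ye, Y.-M. Li, H.-Q. Lu, and X.~Zhou.
Finding paths with minimum shared edges in graphs with bounded treewidths. In \emph{Proc.\ FCS}, 2013.

\end{thebibliography}

\end{document}
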